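\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\title[Maximally writhed links by induction on the degree]
{Rigid isotopy of maximally writhed links by induction on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mikhalkin and Orevkov deduced from a classification of nodal links that a
maximally writhed algebraic link in $\rp^3$ is determined up to rigid
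isotopy by its topological type and its chirality. We give a short direct
proof by induction on the degree. It rests on the fact that every such link,
unless it is a Hopf link, degenerates to the union of a smooth maximally
writhed link and a line.
\end{abstract}
\maketitle

\section{Introduction}

Let $A\subset\pp^3$ be a smooth irreducible curve of degree $d$ and genus
$g$ which is defined over $\R$ and lies in no plane. Its real locus $L$, if
non-empty, is called a \emph{real algebraic link}. A \emph{rigid isotopy} is
a deformation through such curves of the same degree.

Suppose that $A$ is an \emph{$M$-curve}, i.e.\ that $L$ has $g+1$ components
$K_0,\dots,K_g$. Then $L$ cuts $A$ into two halves, and we orient $L$ as the
boundary of one of them. A generic plane projection of $A$ has $N_d-g$
nodes, where $N_d=(d-1)(d-2)/2$. Each real node has a sign: the usual sign
of a crossing if its branches are real, and the sign defined by Viro
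\cite{Viro} if they are conjugate. The sum $w_\lambda(L)$ of these signs is
an invariant of rigid isotopy, and a reflection of $\rp^3$ multiplies it by
$-1$, see \cite{Viro,MO-mw}.

\begin{defn}
The link $L$ is \emph{maximally writhed}, or an \emph{$MW_\lambda$-link}, if
$A$ is an $M$-curve and $|w_\lambda(L)|=N_d-g$. This number is positive
since $A$ is not planar. The sign of $w_\lambda(L)$ is the \emph{chirality}
of $L$.
\end{defn}

The topology of these links was determined by Mikhalkin and Orevkov, in
\cite{MO-short} for $g=0$ and in \cite{MO-mw} in general. For a sequence
$\alpha=(a_0,\dots,a_g)$ of positive integers let $W_g(\alpha)$ be the image
in $\rp^3=S^3/\{\pm1\}$ of
\[
S^3\cap\bigcup_{i=0}^g
\{(z_1,z_2)\in\C^2 : (z_2-c_iz_1)^{a_i}=\eps z_1^{a_i+2}\},
\]
where the $c_i\in\C$ are distinct and $\eps>0$ is small. Its $i$-th
component lifts to the torus link $T(a_i+2,a_i)$. Different $a_i$ give
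different torus links, so the diffeomorphism type of $(\rp^3,W_g(\alpha))$
determines $\alpha$ up to order.

\begin{thm}[\cite{MO-mw}]\label{thm-top}
Let $L$ be an $MW_\lambda$-link of degree $d$.
\begin{enumerate}
\item[(a)] A generic real plane meets $L$ in $d$ or $d-2$ points.
\item[(b)] $L$ or its mirror image is isotopic to $W_g(a_0,\dots,a_g)$,
where $\sum a_i=d-2$. Here $a_i=2|\lk(\ell_q,K_i)|$, and $\ell_q$ is the
real line through any non-real point $q\in A$.
\end{enumerate}
\end{thm}

These are conditions (iii$^{\rm a}$) and (v) of \cite[Theorem 2]{MO-mw}. The
numbers $a_i$ are identified in its proof, see \cite[Lemma 4.12]{MO-mw} and
the text following it. One says that $L$ \emph{corresponds to the partition}
$\alpha$ if the pair $(\rp^3,L)$ is diffeomorphic to $(\rp^3,W_g(\alpha))$.
Our purpose is to give a simpler proof of the main theorem of
\cite{MO-rigid}.

\begin{thm}[{\cite[Theorem 3]{MO-rigid}}]\label{thm-main}
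Two $MW_\lambda$-links which correspond to the same partition and have the
same chirality are rigidly isotopic.
\end{thm}

In \cite{MO-rigid} this is obtained, even for $g=0$, from a classification
of nodal $MW_\lambda$-links. A link is degenerated to a curve with $d-g-3$
nodes. Such curves are described by means of the Abel--Jacobi and
Riemann--Roch theorems for singular Riemann surfaces, and are then compared
using two kinds of moves on chord diagrams. We neither use nor reprove the
nodal classification.

Instead we show that if $a_j\ge2$, then a line can be split off $K_j$ so
that a \emph{smooth} link remains, with $a_j$ lowered by one (Proposition
\ref{prop-split}). The possible lines through a given point form a convex
set, so up to rigid isotopy there is only one way to put the line back
(Proposition \ref{prop-attach}). Induction then reduces Theorem
\ref{thm-main} to the easy case $\alpha=(1,\dots,1)$. Singular curves occur
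only in one counting argument, and no isotopies between them are needed.
Theorem \ref{thm-top} serves only to translate the hypothesis into a
property of plane sections.

Several ingredients come from earlier work. The device of fixing a plane
projection and varying the remaining coordinate is used by Bj\"orklund
\cite{Bj} and in \cite[\S3]{MO-rigid}. Lemma \ref{lem-loops} is a version of
the planarity of chord diagrams from \cite[\S4]{MO-rigid}, with a similar
proof. Section \ref{s-hopf} follows \cite[\S2]{MO-rigid} and Huisman
\cite{Hu}. For embedded curves the facts of Section \ref{s-vr} are
essentially in \cite{MO-mw}. Attaching lines is a known way to construct
links of large writhe, see \cite{Bj} and cf.\ \cite{MO-mw}. We include
proofs of all these facts in the form we need. The new point is Proposition
\ref{prop-split}, which says that attaching a line can always be undone.

\section{Vastly real curves}\label{s-vr}

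Below, $S$ is an abstract $M$-curve of genus $g$. Its real locus
$\R S=K_0\cup\dots\cup K_g$ has numbered components and is oriented as the
boundary of a component $S_+$ of $S\setminus\R S$. Line bundles, sections,
meromorphic functions and planes are real. In particular $H^0(\LL)$ is a
real vector space. Zeros are counted with multiplicities.

By a \emph{curve} we mean a real holomorphic map $\gamma:S\to\pp^3$ whose
image lies in no plane. It is given by four sections of
$\LL=\gamma^*\mathcal O(1)$. We write $V$ for their span and $d$ for
$\deg\LL$. Our rigid isotopies will be piecewise smooth families of embedded
curves $\gamma_t:S_t\to\pp^3$ which respect the numbering of the $K_i$. We
use the standard fact that in a smooth family of line bundles with constant
$h^0$ the spaces of sections form a vector bundle.

A function $f:S\to\pp^1$ is \emph{separating} if $f^{-1}(\rp^1)=\R S$. Then
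$f$ maps $S_+$ to one half of $\pp^1$, so it is unramified on $\R S$ and
runs around $\rp^1$ in the same direction on all the $K_i$. Conversely, if
$f:\R S\to\rp^1$ has topological degree $\pm\deg f$, then the fibre over a
generic real value is real, and $f$ is separating.

The following term is borrowed from Kummer and Sinn \cite{KS}.

\begin{defn}
A $4$-dimensional space $V\subset H^0(\LL)$ is \emph{vastly real} if every
non-zero $s\in V$ has at most one zero in $S_+$. A curve is vastly real if
its space $V$ is.
\end{defn}

Zeros in $S_+$ persist under small perturbations. Hence a limit of vastly
real spaces is vastly real, and $MW_\lambda$-links are vastly real by
Theorem \ref{thm-top}(a).

\begin{lem}\label{lem-push}
Let $\gamma$ be vastly real, and let $s\in V\setminus\{0\}$ have a zero of
order $k\ge2$ at $y\in\R S$. Then $k\le3$, all zeros of $s$ are real, and
every zero $z$ with $\gamma(z)\ne\gamma(y)$ is simple.
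\end{lem}

\begin{proof}
Take $s_0\in V$ with $s_0(y)\ne0$. In a suitable real local coordinate
$s/s_0=\pm\zeta^k$. For small $\eps$ of the right sign, the zeros of
$s+\eps s_0$ near $y$ are the roots of $\zeta^k=-|\eps|$, and
$\lfloor k/2\rfloor$ of them lie in $S_+$. We say that the zero at $y$ has
been \emph{pushed off}. This proves the first two claims. If
$\gamma(z)\ne\gamma(y)$, then the signs of $s_0$ at $y$ and $z$ can be
chosen independently, so multiple zeros at both points could be pushed off
at once.
\end{proof}

\begin{cor}\label{cor-basic}
Let $\gamma$ be vastly real.
\begin{enumerate}
\item[(a)] For $q\in S_+$ the space $V_q=\{s\in V:s(q)=0\}$ is a pencil with
base divisor $q+\bar q$. It defines a separating function $f_q$ of degree
$d-2$.
\item[(b)] The orders of vanishing of $V$ at a real point are $0,1,2,3$. The
map $\gamma$ is an immersion, and it can identify only real points.
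\item[(c)] If $\gamma$ is an embedding, then its tangent lines at distinct
real points are disjoint, and the projection from each of them is a
separating function of degree $d-2$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) A zero in $S_+$ imposes at most two real linear conditions. So
$\dim V_q\ge2$, and if $\dim V_q\ge3$ we could impose a second zero in
$S_+$. If $V_q$ had a real base point, then a member of $V_q$ would have a
multiple zero there, contrary to Lemma \ref{lem-push}. The rest follows from
the definition.

(b) The four orders are distinct and at most $3$. This and (a) show that
$\gamma$ is an immersion. By (a), the only point which could be identified
with $q\in S_+$ is $\bar q$. But then $\gamma(q)$ would be real, and
$\dim V_q=3$.

(c) By Lemma \ref{lem-push}, a plane tangent at a real point is not tangent
elsewhere and meets $\gamma$ only at real points. With (b), this shows that
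the pencil of planes tangent at $x$ has base divisor $2x$.
\end{proof}

\begin{lem}\label{lem-stable}
If one member of a rigid isotopy $\gamma_t$ is vastly real, then all are.
\end{lem}

\begin{proof}
The condition is closed in $t$. If it is not open, then a vastly real
$\gamma_t$ is a limit of curves having a plane section with two zeros in
$S_+$. In the limit we get a plane section of $\gamma_t$ vanishing on a
divisor $q+\bar q+q'+\bar q'$ with $q,q'\in S_+\cup\R S$. As $\gamma_t$ is
an embedding, this contradicts the definition or Lemma \ref{lem-push}.
\end{proof}

\begin{defn}
A \emph{loop} of a curve $\gamma$ is a non-empty finite disjoint union
$\Lambda\subset\R S$ of circles and positively oriented half-open arcs
$(y,z]$ whose image under $\gamma$ is a $1$-cycle.
\end{defn}

Let $\gamma$ be vastly real. On $\R S$ the function $f_q$ factors through
$\gamma$ and always runs in the same direction. Hence on a loop $\Lambda$ it
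takes all values in $\rp^1$ the same number $a(\Lambda)\ge1$ of times. This
number does not depend on $q$, since $S_+$ is connected. Thus
\begin{equation}\label{eq-a}
\begin{gathered}
\text{a non-zero $s\in V$ with a zero in $S_+$}\\
\text{has exactly $a(\Lambda)$ zeros in $\Lambda$.}
\end{gathered}
\end{equation}
We have $a(\R S)=d-2$. The \emph{type} of $\gamma$ is the sequence
$(a(K_0),\dots,a(K_g))$. Since $f_q$ is the projection from $\ell_q$, the
type of an $MW_\lambda$-link consists of the numbers $a_i$ of Theorem
\ref{thm-top}(b).

\section{Hopf links}\label{s-hopf}

\begin{lem}[cf.\ \cite{Hu}]\label{lem-ns}
An effective real divisor which meets every $K_i$ is non-special.
\end{lem}

\begin{proof}
A non-zero real holomorphic $1$-form has an even number of zeros on each
$K_i$. If it vanished on the divisor, it would have at least $2g+2$ zeros
instead of $2g-2$.
\end{proof}

\begin{prop}\label{prop-hopf}
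Any two vastly real embeddings of genus $g$ and type $(1,\dots,1)$ are
rigidly isotopic up to a reflection.
\end{prop}

\begin{proof}
Take any $S$ with marked points $q\in S_+$ and $x_i\in K_i$, and put
$\LL=\mathcal O(q+\bar q+x_0+\dots+x_g)$. Then $\deg\LL=g+3$, and
$V=H^0(\LL)$ has dimension $4$ by Lemma \ref{lem-ns}. A non-zero section has
an odd number of zeros on each $K_i$, so $V$ is vastly real. It has no base
point in $S_+$, since otherwise we could impose a second zero there.

If $y\ne z$ are real points, then by parity a non-zero section vanishing on
$2y+2z$ would have at least $g+5$ zeros. So the restriction
$V\to\LL|_{2y+2z}$ is injective, and hence bijective. Thus $V$ has no real
base points and separates real points. By Corollary \ref{cor-basic}(b),
every basis of $V$ defines an embedding. By \eqref{eq-a}, every vastly real
embedding of type $(1,\dots,1)$ arises in this way.

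The surface $S_+$ is a sphere with $g+1$ holes. Hence any two marked
surfaces as above are related by an orientation-preserving diffeomorphism
which commutes with conjugation and respects the markings. Interpolating
linearly between conjugation-invariant conformal metrics, we deform one into
the other. We carry a basis of $V$ along. The resulting rigid isotopy takes
the first embedding to the second one up to an element of $GL_4(\R)$, and
this group has two components.
\end{proof}

\section{Multiple points and loops}

In this section $\gamma$ is a vastly real curve which need not be embedded.
By Corollary \ref{cor-basic}(b) it is birational onto its image, so the
number
\[
r(\gamma)=\sum_{P\in\gamma(S)}\bigl(\#\gamma^{-1}(P)-1\bigr)
\]
is finite.

\begin{lem}\label{lem-loops}
$\R S$ is a disjoint union of $g+1+r(\gamma)$ loops whose arcs end at
preimages of multiple points.
\end{lem}

\begin{proof}
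Let $\gamma(y)=\gamma(z)=P$ with $y\ne z$. Let $\Lambda$ be either a circle
$K_i$ or an arc $(y',z']$ with $\gamma(y')=\gamma(z')=P'\ne P$. We claim
that $\Lambda$ contains both of $y,z$ or neither.

Some non-zero $s\in V$ has multiple zeros at $y$ and $z$, as this imposes
three linear conditions. Let $n$ be the number of its zeros in $\Lambda$.
Push off the zero at $y$, choosing $s_0$ to vanish at $P'$ if $\Lambda$ is
an arc. Exactly two zeros leave $\R S$. No zero passes through an end of
$\Lambda$, because a zero of $s$ at $y'$ or $z'$ is simple and does not
move. By \eqref{eq-a}, $a(\Lambda)=n-2$ if $y\in\Lambda$, and $a(\Lambda)=n$
otherwise. The same holds for $z$, and the claim follows.

Thus the preimage of a multiple point lies on a single circle, and two such
preimages do not interlace. Regard each $K_i$ as the boundary of a round
disk. For each such preimage $\{y_1,\dots,y_k\}$, listed in cyclic order,
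draw the chords $y_1y_2,\dots,y_{k-1}y_k$. These $r(\gamma)$ chords do not
cross and form no cycle. So they cut the disks into $g+1+r(\gamma)$ regions,
each adjacent to an arc of $\R S$. The arcs adjacent to one region form a
loop.
\end{proof}

\begin{lem}\label{lem-tri}
Suppose that the images of $x,y,z\in\R S$ are distinct and collinear. If a
loop $\Lambda$ contains $y$ and a neighborhood of $x$ in $\R S$, then
$a(\Lambda)\ge2$.
\end{lem}

\begin{proof}
Take points $q_k\in S_+$ tending to $z$, and unit vectors $s_k\in V$
vanishing at $q_k$ and $y$. We may assume that $s_k\to s$. The section $s$
has a multiple zero at $z$ and a zero at $y$. By collinearity it vanishes at
$x$, and this zero is simple by Lemma \ref{lem-push}. So for large $k$ the
section $s_k$ has a real zero near $x$ as well as the zero $y$. Now apply
\eqref{eq-a}.
\end{proof}

\section{Attaching a line}

Let $\gamma$ be a vastly real embedding of degree $d$, and let $x\in\R S$.

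\begin{defn}
A real line $\ell$ through $\gamma(x)$ is \emph{admissible} if the
projection from $\ell$ is a separating function of degree $d-1$ on $S$.
\end{defn}

The condition on the degree says that $\ell$ meets $\gamma(S)$ only at
$\gamma(x)$ and is not tangent there.

\begin{lem}\label{lem-adm}
The admissible lines through $\gamma(x)$ form a non-empty connected set.
Admissibility is preserved by small deformations of $(\gamma,x,\ell)$.
\end{lem}

\begin{proof}
The last claim holds because small deformations preserve both the degree
$d-1$ of the projection and its topological degree on $\R S$.

Let $v_1,v_2,v_3\in V$ vanish at $x$ to orders $1,2,3$. By Corollary
\ref{cor-basic}(c), the function $v_3/v_2$ is separating of degree $d-2$.
For small $\delta\ne0$, the function $(v_3+\delta v_1)/v_2$ has the same
$d-2$ simple real poles and one more at $x$. For one sign of $\delta$ it
passes through $\infty$ in the same direction at all $d-1$ poles. So it is
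separating, and the line $v_3+\delta v_1=v_2=0$ is admissible.

Connectedness is an instance of the convexity of hyperbolicity regions (cf.\
\cite{Ku}), which we check directly. Let $\beta:S\to\pp^2$ be the projection
of $\gamma$ from $\gamma(x)$, and let $b$ denote its local lifts to
$\C^3\setminus\{0\}$. Real lines through $\gamma(x)$ correspond to points
$[\xi]\in\rp^2$. For $q\in S_+$ and $y\in\R S$ put
\[
D_q(\xi)=\det(\xi,\re b(q),\im b(q)),\qquad
D_y(\xi)=\det(\xi,b(y),b'(y)).
\]
Near $y$ we use a real lift and a real coordinate $\zeta$ with $\im\zeta>0$
on $S_+$. These linear forms are well defined up to positive factors, and
$[\xi]$ is admissible exactly when none of them vanishes at $\xi$. In that
case they all have the same sign at $\xi$, because $S_+$ is connected and
$D_q/\im\zeta(q)\to D_y$ as $q\to y$. So the admissible lines form the
projectivization of the convex cone on which all these forms are positive.
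\end{proof}

\begin{defn}
\emph{Attaching data} for $\gamma$ on $K_j$ consist of a point $x\in K_j$, a
non-zero vector $p\in\R^4$ such that $[p]$ and $\gamma(x)$ span an
admissible line, and a meromorphic section $\sigma$ of $\LL$ whose only pole
is a simple pole at $x$. Viewing $\gamma$ as a quadruple of sections of
$\LL$, we put
\[
\gamma^\eps=\gamma+\eps\sigma p,\qquad \eps\in\R\setminus\{0\}.
\]
\end{defn}

This is a quadruple of holomorphic sections of $\LL(x)$. Since
$[p]\notin\gamma(S)$, it defines a map of degree $d+1$ which is immersive at
$x$ and sends $x$, and no other point, to $[p]$. The maps $\gamma^\eps$ and
$\gamma$ have the same projection from $[p]$. Geometrically, $\gamma^\eps$
is a smoothing of the union of $\gamma(S)$ and the admissible line.

\begin{prop}\label{prop-attach}
Let $\gamma_0$ and $\gamma_1$ be rigidly isotopic vastly real embeddings,
each equipped with attaching data on $K_j$. Suppose that $\gamma_0^\eps$ and
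$\gamma_1^\eps$ are vastly real for all small $\eps>0$. Then they are
rigidly isotopic for all small $\eps>0$.
\end{prop}

\begin{proof}
Let $\gamma_t$ be the isotopy, and let $(x_i,p_i,\sigma_i)$, $i=0,1$, be the
data. All $\gamma_t$ are vastly real by Lemma \ref{lem-stable}. Join $x_0$
to $x_1$ by a path $x_t\in K_j$. By Lemma \ref{lem-adm}, after
reparametrizing $t$ if necessary, the two given lines can be joined by a
family of admissible lines $\ell_t\ni\gamma_t(x_t)$. By \eqref{eq-a} and
Lemma \ref{lem-ns}, the spaces $H^0(\LL_t)\subset H^0(\LL_t(x_t))$ have
constant dimensions which differ by one. So for each $t$ the possible
$\sigma$ form two opposite open half-spaces, and the possible $p$ form two
opposite open half-planes. Hence there is a family of attaching data going
from $(x_0,p_0,\sigma_0)$ to $(x_1,\pm p_1,\pm\sigma_1)$.

The line $\ell_t$ meets $\gamma_t$ only at $x_t$ and is not tangent there.
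So $x_t$ has a neighborhood in $S_t$ on which the projection of $\gamma_t$
from $[p_t]$ is immersive and identifies no point with any other point of
$S_t$. The same is then true of $\gamma_t^\eps$. Outside this neighborhood,
$\gamma_t^\eps$ tends to the embedding $\gamma_t$ in the $C^1$ topology as
$\eps\to0$. By compactness all this is uniform in $t$. Thus for small
$\eps>0$ we obtain a rigid isotopy from $\gamma_0^\eps$ to $\gamma_1^\eps$
or to $\gamma_1^{-\eps}$, these being formed with the given data.

In the second case both $\gamma_1^{\eps}$ and $\gamma_1^{-\eps}$ are vastly
real for all small $\eps$, by Lemma \ref{lem-stable}. We show that this is
impossible. Let $h=0$ be a plane through $\gamma_1(x_1)$ and $\gamma_1(q)$,
where $q\in S_+$. It is not tangent at $x_1$ by Lemma \ref{lem-push}, and
$h(p_1)\ne0$ because $\ell_1$ is admissible. Consider the sections
\[
h(\gamma_1^{\pm\eps})=h(\gamma_1)\pm\eps h(p_1)\sigma_1
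\]
of $\LL_1(x_1)$. The first term has a double zero at $x_1$, while the second
does not vanish there. For one of the signs this zero is pushed off.
Together with the zero near $q$, this gives two zeros in $S_+$.
\end{proof}

\section{Splitting off a line}

Write $\alpha-e_j$ for the sequence $\alpha=(a_0,\dots,a_g)$ with $a_j$
replaced by $a_j-1$.

\begin{prop}\label{prop-split}
Let $\gamma$ be a vastly real embedding of type $\alpha$ with $a_j\ge2$.
Then there is a vastly real embedding $\eta$ of type $\alpha-e_j$, with
attaching data on $K_j$, such that for every $\eps>0$ the curve $\eta^\eps$
is a vastly real embedding rigidly isotopic to $\gamma$.
\end{prop}

\begin{proof}
Pick $x\in K_j$ and choose coordinates in which $\gamma(x)=(0:0:0:1)$. Write
$\gamma=(u_0:u_1:u_2:u_3)$. The space $U$ spanned by $u_0,u_1,u_2$ has base
divisor $x$, and it defines the projection $\beta:S\to\pp^2$ of $\gamma$
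from $\gamma(x)$. For $s\in H^0(\LL)\setminus U$ put
\[
\gamma_s=(u_0:u_1:u_2:s).
\]
This curve has degree $d$ if $s(x)\ne0$. If $s(x)=0$, we cancel the common
zero and get a curve of degree $d-1$. When $\gamma_s$ is vastly real, its
type is $\alpha$ in the first case and $\alpha-e_j$ in the second. To see
this, apply \eqref{eq-a} to an element of $U$ with a zero in $S_+$.

A \emph{crossing} is a pair $c=\{y,z\}$ of distinct real points with
$\beta(y)=\beta(z)$. By Corollary \ref{cor-basic}(b,c), the point $x$
belongs to no crossing, and $\beta|_{\R S}$ is an immersion whose branches
meet pairwise transversally. So there are finitely many crossings. For each
of them choose $u\in U$ which does not vanish at $y$ and $z$, and put
\[
\varphi_c(s)=\frac su(y)-\frac su(z),
\]
ordering $y,z$ so that $\varphi_c(u_3)>0$. Then $\gamma_s(y)=\gamma_s(z)$ if
and only if $\varphi_c(s)=0$. Put also $\psi(s)=(s/u_3)(x)$. These linear
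forms vanish on $U$, so they are defined on $E=H^0(\LL)/U$. Adding an
element of $U$ to $s$ changes $\gamma_s$ only by a projective transformation
isotopic to the identity, and we use the same letter for $s$ and its class.
By Riemann's inequality and the assumption $a_j\ge2$,
\[
\dim E\ge d-g-2\ge2.
\]
Consider the open convex cones
\[
\Omega=\{s\in E:\varphi_c(s)>0\text{ for all }c\},\qquad
C=\{s\in\Omega:\psi(s)>0\}.
\]
Both contain $u_3$.

\smallskip\noindent
{\bf Step 1:} \emph{For $s\in C$ the curve $\gamma_s$ is a vastly real
embedding rigidly isotopic to $\gamma$.}
On the segment from $u_3$ to $s$, the property of being a vastly real
embedding is open by Lemma \ref{lem-stable}. It is also closed. Indeed, a
limit curve is vastly real, it identifies no real points because all
$\varphi_c$ are positive, and so it is embedded by Corollary
\ref{cor-basic}(b).

\smallskip\noindent
{\bf Step 2:} \emph{The curve $\gamma_s$ is vastly real for all non-zero $s$
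in the closure $\bar C$, and $\bar C$ contains no line.}
The first claim follows from Step 1 by passing to the limit. Fix distinct
$q,q'\in S_+$. The values of $u_0,u_1,u_2,s$ at these points are four
vectors in $\LL_q\oplus\LL_{q'}\cong\R^4$. Their determinant is a linear
form in $s\in E$, and by the first claim it has no zeros on
$\bar C\setminus\{0\}$. It therefore has constant sign on $C$, and hence on
$\bar C\setminus\{0\}$.

\smallskip\noindent
{\bf Step 3:} \emph{Some non-zero $s'\in\Omega$ vanishes at $x$.}
Suppose not. The set $\Omega\setminus\{0\}$ is connected since $\dim E\ge2$,
so it equals $C$. Hence $\bar C$ is defined by the inequalities
$\varphi_c\ge0$ alone. By Step 2 this polyhedral cone is generated by its
edges.

Let $s$ generate an edge. The forms $\varphi_c$ vanishing at $s$ have rank
$\dim E-1\ge d-g-3$. A $k$-fold point of $\gamma_s$ contributes at most
$k-1$ to this rank, so $r(\gamma_s)\ge d-g-3$. By Lemma \ref{lem-loops},
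$\R S$ splits into at least $d-2$ loops $\Lambda$ of $\gamma_s$. On the
other hand,
\[
\sum_\Lambda a(\Lambda)=\deg\gamma_s-2\le d-2.
\]
Therefore $s(x)\ne0$, and $a(\Lambda)=1$ for each of these loops.

Since $a(K_j)=a_j\ge2$, the circle $K_j$ is subdivided, and so it meets some
crossing. Let $y$ be the first point after $x$ on $K_j$ which belongs to a
crossing, and fix such a crossing $c=\{y,z\}$. This choice involves only
$\beta$ and $x$, so we can use the same $c$ for all edges.

By the choice of $y$, one of our loops contains both $y$ and a neighborhood
of $x$. The points $\gamma_s(y)$ and $\gamma_s(z)$ differ from
$\gamma_s(x)=(0:0:0:1)$ and are collinear with it. By Lemma \ref{lem-tri}
they coincide, i.e.\ $\varphi_c(s)=0$. Thus $\varphi_c$ vanishes on every
edge of $\bar C$. This contradicts $\varphi_c(u_3)>0$.

\smallskip\noindent
{\bf Step 4:} \emph{The curve $\eta=\gamma_{s'}$ is as required.}
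We have $s'+\eps u_3\in C$ for all $\eps>0$. In particular $s'\in\bar C$, so
$\eta$ is vastly real of type $\alpha-e_j$. It is an embedding by Corollary
\ref{cor-basic}(b), because all $\varphi_c(s')$ are positive. Its line
bundle is $\LL(-x)$. Let $\sigma$ be $u_3$, viewed as a section of $\LL(-x)$
with a simple pole at $x$, and let $p=(0,0,0,1)$. Note that
$[p]\notin\eta(S)$.

The planes through $[p]$ and $\eta(x)$ correspond to the elements of
$U\subset H^0(\LL)$ with a multiple zero at $x$, i.e.\ to the planes tangent
to $\gamma$ at $x$. By Corollary \ref{cor-basic}(c), this pencil defines a
separating function of degree $d-2=\deg\eta-1$. So $(x,p,\sigma)$ are
attaching data for $\eta$. Finally $\eta^\eps=\gamma_{s'+\eps u_3}$, and
Step 1 applies.
\end{proof}

\section{Reformulation and proof of Theorem \ref{thm-main}}

Recall that types are ordered sequences, and that our isotopies respect the
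numbering of the components.

\begin{thm}\label{thm-vr}
If $\gamma_0$ and $\gamma_1$ are vastly real embeddings of the same type
$\alpha$, then $\gamma_0$ is rigidly isotopic to $\gamma_1$ or to its mirror
image.
\end{thm}

\begin{proof}
We use induction on $\sum a_i$. The case $\alpha=(1,\dots,1)$ is Proposition
\ref{prop-hopf}. Otherwise choose $j$ with $a_j\ge2$. Proposition
\ref{prop-split} gives embeddings $\eta_0,\eta_1$ of type $\alpha-e_j$ with
attaching data on $K_j$. By induction they are rigidly isotopic, after
reflecting $\gamma_1$ together with $\eta_1$ and its data if necessary. By
Proposition \ref{prop-attach}, the curves $\eta_0^\eps$ and $\eta_1^\eps$
are rigidly isotopic for small $\eps>0$. Hence so are $\gamma_0$ and
$\gamma_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $L$ and $L'$ be the two links, and let $\alpha$ be their partition. By
Theorem \ref{thm-top} they are given by vastly real embeddings. Since the
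topological type of $W_g(\alpha)$ determines $\alpha$ up to order, both
embeddings have type $\alpha$ for a suitable numbering of the components. By
Theorem \ref{thm-vr}, $L$ is rigidly isotopic to $L'$ or to its mirror
image. The second case would give $w_\lambda(L)=-w_\lambda(L')$, whereas
these numbers are non-zero and have the same sign.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bj}
J.~Bj\"orklund, \emph{Real algebraic knots of low degree},
J. Knot Theory Ramifications \textbf{20} (2011), 1285--1309.

\bibitem{Hu}
J.~Huisman, \emph{Non-special divisors on real algebraic curves and
embeddings into real projective spaces},
Ann. Mat. Pura Appl. (4) \textbf{182} (2003), 21--35.

\bibitem{Ku}
M.~Kummer, \emph{On the connectivity of the hyperbolicity region of
irreducible polynomials}, arXiv:1704.04388.

\bibitem{KS}
M.~Kummer and R.~Sinn, \emph{Hyperbolic secant varieties of $M$-curves},
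arXiv:2002.00486.

\bibitem{MO-short}
G.~Mikhalkin and S.~Orevkov, \emph{Topology of maximally writhed real
algebraic knots}, Doklady Math. \textbf{97} (2018), 28--31.

\bibitem{MO-mw}
G.~Mikhalkin and S.~Orevkov, \emph{Maximally writhed real algebraic links},
Invent. Math. \textbf{216} (2019), 125--152.

\bibitem{MO-rigid}
G.~Mikhalkin and S.~Orevkov, \emph{Rigid isotopy of maximally writhed
links}, arXiv:1902.03910.

\bibitem{Viro}
O.~Viro, \emph{Encomplexing the writhe},
Amer. Math. Soc. Transl. Ser. 2 \textbf{202} (2001), 241--256.

\end{thebibliography}

\end{document}
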